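\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}{Example}[section]

\newcommand\bbZ{\mathbb{Z}}
\newcommand\bbF{\mathbb{F}}
\newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}}
\newcommand\sd{\mathbin{\triangle}}
\newcommand\gen[1]{\langle #1\rangle}

\begin{document}

\title{The Cycle Lattice of a Binary Matroid: \\ Its Computation and Its Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cycles of a binary matroid, that is, the words of a binary linear code, generate a lattice of integer vectors. We compute a basis of this lattice in deterministic polynomial time, for every binary matroid. Lov\'asz and Seress had done so in 1993 for the matroids whose lattice is described by the obvious parity and series conditions. The algorithm yields a generating family of cycles whose size exceeds the dimension of the lattice by at most the rank $r$ of the matroid. Hochst\"attler and Loebl conjectured that no excess is needed. We prove their conjecture for all binary matroids with at least $4r+O(\log^2 r)$ elements and for almost all binary matroids, and we show that it holds locally at any two primes. In full generality it remains open.
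\end{abstract}

\section{Introduction}\label{intro}

A \emph{binary matroid} $M$ on a finite set $E$ is given by a matrix over $\bbF_2$ whose columns are indexed by $E$. A \emph{cycle} is a set of columns with sum zero. We regard the cycles as $0/1$ vectors in $\bbZ^E$, and the group they generate there is the \emph{cycle lattice} $L(M)$. The lattice generated by the Eulerian subgraphs of a graph is one example, and that generated by its cuts is another. Membership in $L(M)$ is the arithmetical condition that a vector must satisfy if it is to be the vector of multiplicities of a cover by cycles. We take up two questions: how to compute $L(M)$, and whether it has a basis made of cycles.

Some conditions for membership are evident. The odd coordinates of a lattice vector form a cycle. The vector vanishes on any element that lies in no cycle, and it has equal values on elements that lie in the same cycles. For graphs nothing more is required; see the survey of Goddyn (1993). Lov\'asz and Seress (1993), who worked in the dual language of cocycles, characterized the binary matroids for which these conditions suffice, and for those matroids they constructed a basis of the lattice in polynomial time.

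In a general binary matroid there are further congruences. Lov\'asz and Seress (1993, 1995) showed that their moduli are powers of $2$, and they bounded and then characterized the powers that occur. This did not give a polynomial algorithm, and we have found none in the later literature. The obstacle is the number of generators. If $M$ has $n$ elements one can make do with symmetric differences of $O(\log n)$ fundamental circuits, much as in the divisibility criterion of Ward (1990), but that still leaves a list of length $n^{O(\log n)}$.

The second question is due to Hochst\"attler and Loebl (1999), who conjectured that $L(M)$ always has a basis consisting of cycles. They verified this for a recursively defined class that includes the matroids of nullity four. Fleiner, Hochst\"attler, Laurent, and Loebl (1999) proved it for binary matroids with no dual Fano minor and for their one-element extensions. For graphs, Averkov, Chavez, De Loera, and Gillespie (2021) gave fast constructions that use only circuits.

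We have three main results. The first settles the computational problem (Theorem \ref{T:algorithm}). For every binary matroid, a basis of $L(M)$ can be found in polynomial time. Hence one can also test membership and find the largest modulus of Lov\'asz and Seress in polynomial time. If $L(M)$ has dimension $d$ and $M$ has rank $r$, the algorithm supplies at most $d+r$ cycles that generate the lattice.

The second result restricts the way in which the conjecture could fail (Theorem \ref{T:primes}). There are always $d$ cycles that generate a sublattice whose index is a power of $2$, and for any two primes there are $d$ cycles for which the index is divisible by neither. An obstruction must therefore involve the prime $2$ and at least two others.

The third result proves the conjecture in two large classes (Theorem \ref{T:bases}). It is true whenever $n\geq 4r+O(\log^2r)$, thus for all long binary codes of any fixed rate above $3/4$. No minor is excluded here; indeed, every binary matroid is a restriction of one that satisfies the inequality. The conjecture is also true for almost all binary matroids. We do not prove it for all of them.

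\section{Definitions}\label{defs}

Throughout, $M$ has $n$ elements, rank $r$, and nullity $k=n-r$. Its cycles, the empty set included, form a $k$-dimensional vector space $Z$ over $\bbF_2$ under the symmetric difference $\sd$. Every subspace of $\bbF_2^E$ arises in this way from exactly one binary matroid on $E$. The cycles of the restriction $M|A$ are the cycles of $M$ contained in $A$, and those of the contraction $M/A$ are the sets $X\setminus A$ for $X\in Z$. A \emph{loop} is an element that is a cycle by itself. Logarithms are to base $2$.

We say \emph{base} for a maximal independent set of a matroid and keep \emph{basis} for lattices and vector spaces. We often use the following fact.
\begin{equation}\label{E:span}
\text{If $W$ spans $M$ and $Y\subseteq E\setminus W$, some cycle $X$ has $X\setminus W=Y$.}
\end{equation}
When $W$ is a base and $Y=\{f\}$, this cycle is the \emph{fundamental circuit} of $f$. The $k$ fundamental circuits of a base form a basis of $Z$.

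A subset of $E$, or a single element, is identified with its indicator vector. Addition is always that of $\bbZ^E$, so that
\begin{equation}\label{E:sum}
X\sd Y=X+Y-2(X\cap Y).
\end{equation}
The lattice generated by a family $\cF$ is $\gen\cF$, and $L=L(M)=\gen Z$. A \emph{cycle basis} is a basis of $L$ that consists of cycles. (It is not to be confused with a basis of $Z$.)

The matroid is \emph{cosimple} if every element lies in a cycle and no two elements lie in exactly the same cycles. In any $M$, discard the elements that lie in no cycle and keep one from each class of elements that lie in the same cycles. Let $d$ be the number of elements kept. The traces of the cycles on these elements are the cycles of a cosimple matroid, and taking traces is a bijection of cycles and an isomorphism of cycle lattices. Note that $d-k\leq r$. It is well known that $L$ has dimension $d$; this also follows from Proposition \ref{P:dyadic}.

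The next two examples show why a basis of $Z$ is not enough, at an odd prime and at the prime $2$ respectively.

\begin{exam}\label{X:loops}
Let $M$ consist of four loops, so $L=\bbZ^4$. The four $3$-element sets form a basis of $Z$. Every vector they generate has coordinate sum divisible by $3$, so they do not form a cycle basis.
\end{exam}

\begin{exam}\label{X:simplex}
Let $E=\bbF_2^k\setminus\{0\}$, with cycles $\{s:s\cdot y=1\}$ for $y\in\bbF_2^k$. This is the dual of a projective geometry. Every nonempty cycle has $2^{k-1}$ elements, so the coordinate sum of a lattice vector is divisible by $2^{k-1}$. There are exactly $d=2^k-1$ nonempty cycles, and so each of them is needed to generate $L$. Thus symmetric differences of a bounded number of fundamental circuits do not suffice in general.
\end{exam}

\section{The Closure Test}\label{closure}

Fix a base of $M$, with fundamental circuits $C_1,\ldots,C_k$.

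\medskip
\emph{Definition.}
A family $\cF$ of cycles that includes $C_1,\ldots,C_k$ \emph{passes the Closure Test} if $F\sd C_i\in\gen\cF$ for every $F\in\cF$ and every $i$.

\begin{thm}\label{T:closure}
Such a family generates $L$ if and only if it passes the Closure Test.
\end{thm}

\begin{proof}
Necessity is clear. For a cycle $C$, let $\sigma_C$ be the linear map of $\bbZ^E$ that changes the signs of the coordinates in $C$. For every $X\subseteq E$ we have
\begin{equation}\label{E:affine}
X\sd C=C+\sigma_C X.
\end{equation}
Suppose $\cF$ passes the test. Then $\sigma_{C_i}F=(F\sd C_i)-C_i$ lies in $\gen\cF$ for each $F\in\cF$. By linearity, $\sigma_{C_i}$ maps $\gen\cF$ into itself. By \eqref{E:affine}, if $X$ is any cycle in $\gen\cF$, then $X\sd C_i$ is in $\gen\cF$ too. Every cycle is reached from the empty one by such steps.
\end{proof}

Enlarging a submodule until it is invariant under the generators of a group is a familiar device, known as spinning (Parker (1984)). It applies here because \eqref{E:affine} makes symmetric difference an affine operation over the integers.

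\section{Computation of the Lattice}\label{algorithm}

\begin{thm}\label{T:algorithm}
There is a deterministic polynomial-time algorithm that, given a binary matrix representing $M$, finds a basis of $L(M)$ and a family of at most $2d-k\leq d+r$ cycles that generates $L(M)$.
\end{thm}

The plan is to write down $d$ cycles that generate a sublattice whose index is a power of $2$, and then to remove the factors of $2$ by means of the Closure Test. We may assume $M$ is cosimple, since the reduction in Section \ref{defs} can be read off from the fundamental circuits.

The first step is a lemma about interpolation. For $S\subseteq\{0,1\}^k$ we define a family $\Delta(S)$ of subsets of $\{1,\ldots,k\}$. If $S$ is empty, so is $\Delta(S)$. If $k=0$ and $S$ is not empty, $\Delta(S)=\{\emptyset\}$. Otherwise let $S_j=\{y\in\{0,1\}^{k-1}:(y,j)\in S\}$ and put
$$
\Delta(S)=\Delta(S_0\cup S_1)\ \cup\ \{I\cup\{k\}:I\in\Delta(S_0\cap S_1)\}.
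$$
This is the family of order-shattered sets of Anstee, R\'onyai, and Sali (2002), or of lexicographic standard monomials; see also Felszeghy, R\'ath, and R\'onyai (2006). The lemma belongs to that theory. We include a proof because we need it over $\bbZ$.

\begin{lem}\label{L:monomials}
The family $\Delta(S)$ has $|S|$ members, is closed under taking subsets, and can be found in time polynomial in $k$ and $|S|$. The monomials $\prod_{i\in I}x_i$ for $I\in\Delta(S)$ form a basis of the group of functions $S\to\bbZ$.
\end{lem}

\begin{proof}
We use induction on $k$. The count follows from $|S_0\cup S_1|+|S_0\cap S_1|=|S|$. The same equation shows that the sets at any one depth of the recursion have total size $|S|$, which gives the time bound. By induction, $S\subseteq S'$ implies $\Delta(S)\subseteq\Delta(S')$. In particular $\Delta(S_0\cap S_1)\subseteq\Delta(S_0\cup S_1)$, and closure under subsets follows.

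Let $f:S\to\bbZ$. There is an integral combination $h$ of the monomials of $\Delta(S_0\cap S_1)$ such that $h(y)=f(y,1)-f(y,0)$ on $S_0\cap S_1$. On $S$ the function $f-x_kh$ does not depend on the last coordinate, so it is an integral combination of the monomials of $\Delta(S_0\cup S_1)$. Thus our $|S|$ monomials generate a free abelian group of rank $|S|$, and they form a basis of it.
\end{proof}

The \emph{signature} of $e\in E$ is the vector in $\{0,1\}^k$ that records which of $C_1,\ldots,C_k$ contain $e$. Since $M$ is cosimple, the signatures are distinct and nonzero. From now on $S$ consists of the $d$ signatures together with $0$. For nonempty $I$, let $C_I$ be the symmetric difference and $P_I$ the intersection of the circuits $C_i$ with $i\in I$. Put
$$
\cD=\{C_I:I\in\Delta(S),\ I\neq\emptyset\}.
$$

\begin{prop}\label{P:dyadic}
The family $\cD$ consists of $d$ cycles and includes $C_1,\ldots,C_k$. The index of $\gen\cD$ in $\bbZ^E$ is $2^\mu$ for an integer $\mu\leq d\log(d+1)$.
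\end{prop}

\begin{proof}
Identify $\bbZ^E$ with the group of functions $S\to\bbZ$ that vanish at $0$. The vector $P_I$ is then the monomial $\prod_{i\in I}x_i$. By Lemma \ref{L:monomials}, the $P_I$ for nonempty $I\in\Delta(S)$ form a basis of $\bbZ^E$.

Expanding the coordinatewise identity $1-2C_I=\prod_{i\in I}(1-2C_i)$ gives
$$
C_I=\sum_{\emptyset\neq J\subseteq I}(-2)^{|J|-1}P_J .
$$
Because $\Delta(S)$ is closed under subsets, this expresses $\cD$ in terms of the basis by a triangular matrix with diagonal entries $(-2)^{|I|-1}$. For the same reason $2^{|I|}\leq d+1$. This proves the statement about the index.

The element outside the base that determines $C_i$ has as signature the $i$th unit vector $u_i$. By the lemma, $\Delta(\{0,u_i\})$ must be $\{\emptyset,\{i\}\}$. It is contained in $\Delta(S)$, so $C_i\in\cD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:algorithm}]
The Hermite and Smith normal forms of an integer matrix, with their transforming matrices, can be computed in polynomial time (Kannan and Bachem (1979)). Hence, given a list of integer vectors, one can in polynomial time find a basis of the lattice they generate, decide whether another vector belongs to it, and if so express that vector in terms of the list.

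Begin with $\cF=\cD$ and apply the Closure Test. If some $F\sd C_i$ is not in $\gen\cF$, adjoin it to $\cF$ and repeat. Each new cycle divides the index of $\gen\cF$ in $\bbZ^E$ by at least $2$. By Proposition \ref{P:dyadic}, at most $d\log(d+1)$ cycles are adjoined. Each round consists of at most $k|\cF|$ membership tests on $0/1$ vectors, so the total time is polynomial. At the end $\gen\cF=L$ by Theorem \ref{T:closure}, and we compute a basis.

It remains to reduce the number of cycles. The images of $\cF$ span the $d$-dimensional space $L/2L$. The images of $C_1,\ldots,C_k$ are independent there, because they are independent modulo $2\bbZ^E$. By linear algebra over $\bbF_2$, extend $C_1,\ldots,C_k$ to a subfamily $\cF'\subseteq\cF$ that gives a basis of $L/2L$. The index of $\gen{\cF'}$ in $L$ is odd and that of $\gen\cD$ is a power of $2$. Therefore $\cD\cup\cF'$ generates $L$. The two families have $d$ members each and share at least $k$.
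\end{proof}

\begin{cor}\label{C:tasks}
For an arbitrary binary matroid the following can be done in polynomial time.
\begin{enumerate}
\item[(i)] Decide whether a given integer vector lies in $L$, and if it does, write it as an integral combination of at most $d+r$ cycles.
\item[(ii)] Find the invariant factors of $\bbZ^E/L$; in particular, when $M$ is cosimple, find the determinant of $L$ and the largest denominator in its dual lattice.
\item[(iii)] Given integer weights on $E$, find the greatest common divisor of the weights of all cycles.
\end{enumerate}
\end{cor}

\begin{proof}
For (i) and (ii), apply the normal form algorithms to the generating family. For (iii), take the greatest common divisor of the weights of its members.
\end{proof}

\section{Indices and Primes}\label{primes}

The \emph{index} of a family of $d$ linearly independent cycles is the index in $L$ of the lattice it generates. A cycle basis is a family of index $1$.

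\begin{thm}\label{T:primes}
Every binary matroid has a family of $d$ independent cycles whose index is a power of $2$. For any primes $p$ and $q$, it has one whose index is prime to $pq$.
\end{thm}

For the proof we make \eqref{E:affine} linear. For a cycle $X$ put $\hat X=(1,X)$. These vectors generate $\hat L=\bbZ\oplus L$, since $\hat\emptyset=(1,0)$. For a cycle $C$, the linear involution
$$
\tau_C(t,x)=(t,\ tC+\sigma_Cx)
$$
sends $\hat X$ to $\widehat{X\sd C}$. Hence the maps $\tau_C$ are automorphisms of $\hat L$, and they permute the vectors $\hat X$ simply transitively.

\begin{proof}[Proof of Theorem \ref{T:primes}]
The first assertion follows from Proposition \ref{P:dyadic}.

The images of the vectors $\hat X$ in $\hat L/p\hat L$ define a matroid of rank $d+1$ on the ground set $Z$. Let $\rho_p$ be its rank function. The translates of one of its bases by the maps $\tau_C$ are again bases, and on average they meet a set $U\subseteq Z$ in $(d+1)|U|/|Z|$ elements. Thus $\rho_p(U)\geq(d+1)|U|/|Z|$. The same holds for $q$, so
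$$
\rho_p(U)+\rho_q(Z\setminus U)\geq d+1\qquad\text{for all }U\subseteq Z.
$$
By the matroid intersection theorem (Edmonds (1970)), the minimum of the left side is the largest size of a common independent set. The two matroids therefore have a common base. After a translation it contains $\emptyset$. Its other $d$ members give a basis of both $L/pL$ and $L/qL$.
\end{proof}

One might hope to approach the conjecture by lowering the bound in Theorem \ref{T:algorithm} to $d+o(d)$. That would be the same as proving it.

\begin{prop}\label{P:amplify}
If some binary matroid has no cycle basis, then for some $\varepsilon>0$ there are binary matroids with arbitrarily large $d$ whose lattices cannot be generated by fewer than $(1+\varepsilon)d$ cycles.
\end{prop}

\begin{proof}
A set of vectors $\hat X$ that generates $\hat L$ can be translated so as to contain $\hat\emptyset$. Hence the least size of such a set is one more than the least number of cycles that generate $L$. For cosimple $M$, the injective linear map $(t,x)\mapsto(t,\,t\mathbf 1-2x)$ carries the vectors $\hat X$ to the vectors $\chi_y=((-1)^{s\cdot y})_{s\in S}$, where $y\in\bbF_2^k$.

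Suppose $M$ has no cycle basis, so that at least $d+2$ of the $\chi_y$ are needed to generate them all. Replace $S$ by $S\times\bbF_2^j$. Its nonzero members are the signatures of a cosimple matroid with $d'=2^j(d+1)-1$ elements. The new sign vectors are $\chi_y\otimes\psi$, where $\psi$ ranges over the $2^j$ linearly independent characters of $\bbF_2^j$. They generate a direct sum of $2^j$ copies of the old lattice, and each lies in one summand. So at least $2^j(d+2)-1=d'+2^j$ cycles are needed, and $\varepsilon=1/(d+1)$ will do.
\end{proof}

\section{Existence of Cycle Bases}\label{bases}

\begin{thm}[Cycle bases]\label{T:bases}\leavevmode
\begin{enumerate}
\item[(i)] There is an absolute constant $c$ such that every binary matroid with $n\geq 4r+c\log^2(r+2)$ has a cycle basis.
\item[(ii)] Among the binary matroids of rank $r$ on a labelled set of $n$ elements, the proportion that have a cycle basis tends to $1$ as $n\to\infty$, uniformly for $r\leq 5n/9$. The proportion among all binary matroids on that set also tends to $1$.
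\end{enumerate}
\end{thm}

The proof rests on three propositions. Proposition \ref{P:loops} says that any binary matroid acquires a cycle basis when enough loops are added. Proposition \ref{P:three} treats a special kind of matroid that has three disjoint bases. Part (i) follows by finding a restriction of that kind whose contraction has many loops. Proposition \ref{P:random} is the probabilistic statement behind part (ii).

\subsection{Two General Lemmas}

We say $M$ has the \emph{parity property} if $L$ consists of all integer vectors whose odd coordinates form a cycle. In any binary matroid, every vector of $L$ is of that kind.

\begin{lem}\label{L:parity}
Let $B$ be a base and $\cF$ a list of $n$ cycles. Suppose $\gen\cF$ contains $2\bbZ^B$ and its projection to the coordinates outside $B$ is all of $\bbZ^{E\setminus B}$. Then $M$ has the parity property and $\cF$ is a cycle basis.
\end{lem}

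\begin{proof}
Let the odd coordinates of $x\in\bbZ^E$ form a cycle. Subtract a vector of $\gen\cF$ so that the difference vanishes outside $B$. The odd coordinates of the difference form a cycle contained in $B$, which must be empty. So the difference lies in $2\bbZ^B$, and $x\in\gen\cF$. This proves the parity property and shows that $\gen\cF=L$. As $L\supseteq2\bbZ^E$ has dimension $n$, the $n$ generators form a basis.
\end{proof}

\begin{lem}\label{L:contract}
Let $E_0\subseteq E$. If $M|E_0$ has the parity property and both $M|E_0$ and $M/E_0$ have cycle bases, then $M$ has a cycle basis.
\end{lem}

\begin{proof}
Forgetting the coordinates in $E_0$ maps $L(M)$ onto $L(M/E_0)$. The odd coordinates of a vector in the kernel form a cycle contained in $E_0$. By the parity property, the kernel is $L(M|E_0)$. Take a cycle basis of the kernel, and lift each member of a cycle basis of $M/E_0$ to a cycle of $M$.
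\end{proof}

\subsection{Loops}

\begin{prop}\label{P:loops}
There is an absolute constant $c_0$ such that, for any binary matroid $M$ and any integer $t\geq r+c_0\log^2(n+2)$, the matroid obtained by adding $t$ loops to $M$ has a cycle basis.
\end{prop}

The loops will serve to destroy the relations among the generators given by Theorem \ref{T:algorithm}. In the next three lemmas $A$ is a $0/1$ matrix with $m\geq2$ columns, regarded as an integer matrix, and
$$
K=\{x\in\bbZ^m:Ax=0\}
$$
has dimension $s$. Since $\bbZ^m/K$ has no torsion, $K$ is a direct summand of $\bbZ^m$. We number the columns so that the last $m-s$ are linearly independent.

The first lemma removes one relation at the cost of one loop. Its proof uses the bound of Odlyzko (1988) on $0/1$ vectors in a subspace, and it handles large primes in a way familiar from the study of random integer matrices, as in Nguyen and Paquette (2020).

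\begin{lem}\label{L:row}
If $2^s>6m^2$, there is a vector $u\in\{0,1\}^m$ such that $u\cdot K=\bbZ$.
\end{lem}

\begin{proof}
Let $D$ be a nonzero minor of order $m-s$ in the last $m-s$ columns, with $D=1$ if $s=m$. By Cramer's rule, for each $j\leq s$ there is $v_j\in K$ whose first $s$ coordinates are zero except for $D$ in position $j$, and whose other coordinates are minors of $A$ up to sign. For $u\in\{0,1\}^m$, the integers $D$ and $u\cdot v_s$ have absolute value at most $m\cdot m!\leq2^{m^2}$. Each, if nonzero, therefore has at most $m^2$ prime divisors.

Choose $u$ uniformly at random. If $u\cdot K\neq\bbZ$, one of three events occurs.

(a) $u\cdot v_s=0$. This has probability at most $1/2$, since the coefficient of $u_s$ is not zero.

(b) A prime $p$ that divides $D$ divides every member of $u\cdot K$. The image of $K$ in $\bbF_p^m$ has dimension $s$, so $u$ is confined to a subspace of dimension $m-s$. A vector in that subspace is determined by a suitable set of $m-s$ coordinates, so the subspace contains at most $2^{m-s}$ of our vectors. Summing over $p$, we get probability at most $m^22^{-s}$.

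(c) $u\cdot v_s\neq0$, and a prime $p$ that does not divide $D$ divides all of $u\cdot v_1,\ldots,u\cdot v_s$. Fix $u_s,\ldots,u_m$. That determines $u\cdot v_s$ and leaves at most $m^2$ candidates for $p$. For each candidate and each $j<s$, at most one value of $u_j$ makes $u\cdot v_j$ divisible by $p$. So the probability is at most $m^22^{1-s}$.

The sum of the three bounds is $1/2+3m^22^{-s}<1$.
\end{proof}

\begin{lem}\label{L:short}
There are vectors $w_1,\ldots,w_s\in\{0,1,\ldots,m\}^m$ such that $x\mapsto(w_1\cdot x,\ldots,w_s\cdot x)$ is an isomorphism of $K$ onto $\bbZ^s$.
\end{lem}

\begin{proof}
Assume $s\geq1$. The first $s$ coordinate functions $\xi_1,\ldots,\xi_s$ are linearly independent elements of the lattice $K^*=\operatorname{Hom}(K,\bbZ)$. For each $i$ choose an element $b_i=\sum_{j\leq i}\lambda_{ij}\xi_j$ of $K^*$ with all $\lambda_{ij}\in[0,1]$ and with $\lambda_{ii}$ positive and as small as possible. As in the construction of the Hermite normal form, $b_1,\ldots,b_s$ is a basis of $K^*$.

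Since $K$ is a direct summand, $b_i$ is the inner product with some $w_i\in\bbZ^m$. The vector $w_i-(\lambda_{i1},\ldots,\lambda_{ii},0,\ldots,0)$ is orthogonal to $K$, so it is a real combination of $m-s$ rows of $A$. Subtracting integer multiples of those rows from $w_i$, we put the coefficients in $[0,1)$ without changing $b_i$. The entries of $w_i$ are then integers between $0$ and $1+m-s\leq m$.
\end{proof}

The entries of the $w_i$ may be too large for our purpose. We trade them for extra variables, by the linearization device that goes back to Higman (1940).

\begin{lem}\label{L:complete}
For some integer $g$ with $0\leq g\leq3\log m\cdot\log(6m^2)$, there is a $0/1$ matrix $U$ with $s+g$ rows and $m+g$ columns that maps $K\oplus\bbZ^g$ isomorphically onto $\bbZ^{s+g}$.
\end{lem}

\begin{proof}
We use induction on $s$. If $2^s>6m^2$, append to $A$ the row $u$ of Lemma \ref{L:row}. The new kernel $K'$ has dimension $s-1$; let $g$ and $U'$ be as required for it. The row $(u,0)$ maps $K\oplus\bbZ^g$ onto $\bbZ$ with kernel $K'\oplus\bbZ^g$. So we obtain $U$ by appending that row to $U'$.

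Now suppose $2^s\leq6m^2$, and put $h=\lfloor\log m\rfloor$. Let $w$ be one of the vectors of Lemma \ref{L:short}, and write $w=\sum_{j=0}^h2^jw^{(j)}$ with $0/1$ vectors $w^{(j)}$. Introduce new variables $z_j,y_j,y_j'$ for $1\leq j\leq h$, and set $y_{h+1}=y_{h+1}'=0$. Take the $3h$ auxiliary linear forms
$$
z_j+w^{(j)}\cdot x+y_{j+1}+y_{j+1}',\qquad y_j+z_j,\qquad y_j'+z_j
$$
and one principal form, $w^{(0)}\cdot x+y_1+y_1'$. Do this for each of $w_1,\ldots,w_s$, with separate new variables. There are $g=3hs$ new variables and $s+g$ forms, all with coefficients $0$ and $1$. The forms are the rows of $U$.

In the order $z_h,y_h,y_h',z_{h-1},\ldots$, the auxiliary forms are unitriangular in the new variables. Hence they map $K\oplus\bbZ^g$ onto $\bbZ^g$, and their common kernel projects isomorphically onto $K$. On that kernel
$$
y_j=y_j'=\sum_{i\geq j}2^{i-j}\,w^{(i)}\cdot x ,
$$
so the principal form that belongs to $w$ equals $w\cdot x$. By Lemma \ref{L:short}, the principal forms map the kernel isomorphically onto $\bbZ^s$.
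\end{proof}

\begin{proof}[Proof of Proposition \ref{P:loops}]
The cycles of the enlarged matroid are the pairs $(X,Y)$ with $X\in Z$ and $Y\in\{0,1\}^t$, and its lattice is $L\oplus\bbZ^t$. Let the columns of $A$ be $m\leq d+r\leq2n$ nonempty cycles that generate $L$. Then $s=m-d\leq r$. If $s=0$, these cycles and the $t$ loops form a basis.

Otherwise $m\geq2$, and we take $g$ and $U$ from Lemma \ref{L:complete}. The matrix $(A\ \ 0)$ maps $\bbZ^{m+g}$ onto $L$ with kernel $K\oplus\bbZ^g$. If we write $U$ beneath it, we therefore get an isomorphism of $\bbZ^{m+g}$ onto $L\oplus\bbZ^{s+g}$. The columns of the combined matrix form a cycle basis for $M$ with $s+g$ added loops. For a suitable $c_0$ we have $s+g\leq t$, and each remaining loop is adjoined as a cycle by itself.
\end{proof}

\subsection{Three Disjoint Bases}

We use a cycle that contains one base and lies in the union of two, as Jaeger (1979) did to construct nowhere-zero flows.

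\begin{prop}\label{P:three}
If $M$ has three pairwise disjoint bases and $n=4r$, then it has the parity property and a cycle basis.
\end{prop}

\begin{proof}
Assume $r>0$. Let $B,B',B''$ be the bases, and label the other $r$ elements as $e^*$ for $e\in B$. By \eqref{E:span} there are cycles $H$ and $X_e$, for $e\in B$, with
$$
H\setminus B'=B,\qquad X_e\setminus B''=\{e,e^*\}.
$$
Since $B$ is not a cycle, $H$ contains an element $h\in B'$. Let $\cF$ consist of $H$, the cycles $X_e$ and $X_e\sd H$ for $e\in B$, and the fundamental circuits with respect to $B$ of the elements of $(B'\cup B'')\setminus\{h\}$. That makes $1+2r+(2r-1)=n$ cycles.

We have $X_e\cap H=\{e\}$, so $2e\in\gen\cF$ by \eqref{E:sum}. Now project to the coordinates outside $B$. The fundamental circuits give the unit vectors of $(B'\cup B'')\setminus\{h\}$. With their help $H$ gives $h$, and $X_e$ gives $e^*$. Thus Lemma \ref{L:parity} applies.
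\end{proof}

\subsection{Random Matroids}

A typical binary matroid has about $2r$ elements, too few for the last construction. We economize by using two cycles in place of $H$ and by making the intersections triangular instead of diagonal.

\begin{prop}\label{P:random}
Let $M$ be represented by a uniformly random $r\times n$ matrix over $\bbF_2$, where $r\leq5n/9$. With probability tending to $1$ as $n\to\infty$, uniformly in $r$, it has rank $r$ and has a cycle basis.
\end{prop}

\begin{proof}
Let $a=2b-1$ be the least odd integer with $a\geq r/2+\sqrt n$. For large $n$ we have $3a\leq n$. Define permutations $\alpha,\beta$ of $\{1,\ldots,a\}$ by
$$
(\alpha(i),\beta(i))=
\begin{cases}
(i+b-1,\ 2b+1-2i)&\text{if }i\leq b,\\
(i-b,\ 4b-2i)&\text{if }i>b,
\end{cases}
$$
so that $i+\alpha(i)+\beta(i)=3b$ for every $i$.

A \emph{frame} is an ordered pair $(H_1,H_2)$ of disjoint $a$-element subsets of $E$. Using a fixed ordering of $E$, list $H_1$ as $p_1,\ldots,p_a$ and $H_2$ as $q_1,\ldots,q_a$, and let $f_1,\ldots,f_a$ be the first $a$ elements outside $H_1\cup H_2$. Put
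$$
T_i=\{p_1,\ldots,p_{\alpha(i)}\}\cup\{q_1,\ldots,q_{\beta(i)}\}\cup\{f_1,\ldots,f_i\}.
$$
The frame is \emph{cyclic} if $H_1$ and $H_2$ are cycles. It is \emph{good} if, in addition,
\begin{enumerate}
\item[(a)] the columns in $H_1\cup H_2$ span $\bbF_2^r$, and
\item[(b)] the columns outside $T_i\cup N$ span $\bbF_2^r$, for every $i$ and every set $N$ of $2a-r$ elements.
\end{enumerate}

\emph{A good frame gives a cycle basis.}
By (a), $M$ has rank $r$ and has a base $B\subseteq H_1\cup H_2$. Let $N=(H_1\cup H_2)\setminus B$. By (b) and \eqref{E:span} there are cycles $X_1,\ldots,X_a$ with
$$
X_i\cap(T_i\cup N)=\{f_i\}\cup\big(\{p_{\alpha(i)},q_{\beta(i)}\}\cap B\big).
$$
As $H_j$ is a nonempty cycle, we can choose $h_j\in H_j\setminus B$. Let $\cF$ consist of
\begin{itemize}
\item the cycles $H_1,H_2,X_1,\ldots,X_a$;
\item the cycles $X_i\sd H_1$ with $p_{\alpha(i)}\in B$ and $X_i\sd H_2$ with $q_{\beta(i)}\in B$;
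\item the fundamental circuits of the elements outside $B\cup\{h_1,h_2,f_1,\ldots,f_a\}$.
\end{itemize}
These number $(a+2)+r+(n-r-a-2)=n$.

If $p_{\alpha(i)}\in B$, then $X_i\cap H_1$ is a subset of $B\cap H_1$ whose first element is $p_{\alpha(i)}$. These intersections therefore form a triangular basis of $\bbZ^{B\cap H_1}$. The same holds for $H_2$. By \eqref{E:sum}, $\gen\cF$ contains $2\bbZ^B$. In the projection to $E\setminus B$, the fundamental circuits give all unit vectors other than $h_1,h_2,f_1,\ldots,f_a$. Then $H_j$ gives $h_j$, and $X_a,\ldots,X_1$ give $f_a,\ldots,f_1$ in turn. By Lemma \ref{L:parity}, $\cF$ is a cycle basis.

\emph{There are many cyclic frames.}
Let $W$ be their number, and put $\lambda=2^{-r}\binom{n-a}{a}$. We have
$$
\lambda\geq2^{-r}\binom{2a}{a}\geq\frac{4^{\sqrt n}}{n+1}\longrightarrow\infty,
\qquad
\mathbb{E}W=4^{-r}\binom na\binom{n-a}{a}\geq\lambda^2 .
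$$
Two frames are both cyclic with probability $2^{-r\delta}$, where $\delta$ is the dimension of the span over $\bbF_2$ of their four sets. If $\delta=4$ the two events are independent. If $\delta=3$, comparison of sizes shows that the frames share a set or have the same union. For a given first frame this leaves at most $5\binom{n-a}{a}$ choices of the second. If $\delta=2$ there are two choices. Hence $\operatorname{Var}W\leq(5\lambda+2)\,\mathbb{E}W$, and by Chebyshev's inequality $W\geq\frac12\mathbb{E}W$ with probability $1-o(1)$.

\emph{Few cyclic frames fail to be good.}
Condition on a given frame's being cyclic. The columns other than $p_a$ and $q_a$ remain independent and uniform. By a union bound over hyperplanes, a fixed set $Y$ of columns fails to span $\bbF_2^r$ with probability at most $2^{r+2-|Y|}$. Thus (a) fails with probability at most $2^{2-2\sqrt n}$. In (b) there are $n^{O(\sqrt n)}$ sets, each of size at least
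$$
n-3b-(2a-r)=n-\tfrac34r-O(\sqrt n)\geq r+\tfrac1{36}n-O(\sqrt n).
$$
So (b) also fails with probability $o(1)$. The expected number of cyclic frames that are not good is therefore $o(\mathbb{E}W)$. By Markov's inequality, with probability $1-o(1)$ there are fewer than $\frac12\mathbb{E}W$ of them. Hence a good frame exists with probability $1-o(1)$.
\end{proof}

\subsection{The Last Step}

\begin{proof}[Proof of Theorem \ref{T:bases}]
(i) Take $c=4c_0$. Write $r(A)$ for the rank of $A\subseteq E$. Choose $E_1$ to maximize $|A|-3r(A)$, and put $r_1=r(E_1)$. Comparison with subsets of $E_1$ gives
$$
|E_1\setminus A|\geq3\big(r_1-r(A)\big)\qquad\text{for all }A\subseteq E_1 .
$$
By the base packing theorem of Edmonds (1965), this is exactly the condition for $M|E_1$ to have three disjoint bases. Comparison with $E$ gives $|E\setminus E_1|\leq3(r-r_1)$. Hence the number $t=|E_1|-4r_1$ satisfies
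$$
t\ \geq\ (n-4r)+(r-r_1)\ \geq\ (r-r_1)+c_0\log^2(3r+2),
$$
where we have used $3r+2\leq(r+2)^2$.

In particular $t\geq0$, so we can enlarge the union of the three bases to a set $E_0\subseteq E_1$ of $4r_1$ elements. By Proposition \ref{P:three}, $M|E_0$ has the parity property and a cycle basis. Since $E_0$ spans $E_1$, the contraction $M/E_0$ is $M/E_1$ with $t$ added loops. The matroid $M/E_1$ has rank $r-r_1$ and at most $3r$ elements. By Proposition \ref{P:loops}, $M/E_0$ has a cycle basis. Lemma \ref{L:contract} now gives one for $M$.

(ii) Conditioned on having rank $r$, a uniformly random $r\times n$ matrix has a uniformly random kernel of dimension $n-r$. So the first assertion follows from Proposition \ref{P:random}. The number of subspaces of $\bbF_2^n$ of codimension $r$ lies between $2^{r(n-r)}$ and $4\cdot2^{r(n-r)}$. Those with $r>5n/9$ are therefore a vanishing proportion of all subspaces, which proves the second assertion.
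\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

R.~P. Anstee, L. R\'onyai, and A. Sali (2002), Shattering news. \emph{Graphs Combin.} 18, 59--73.

G. Averkov, A. Chavez, J.~A. De Loera, and B. Gillespie (2021), The lattice of cycles of an undirected graph. \emph{Linear Algebra Appl.} 611, 213--236. arXiv:2002.01001.

J. Edmonds (1965), Lehman's switching game and a theorem of Tutte and Nash-Williams. \emph{J. Res. Nat. Bur. Standards} 69B, 73--77.

J. Edmonds (1970), Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and Their Applications}, Gordon and Breach, 69--87.

B. Felszeghy, B. R\'ath, and L. R\'onyai (2006), The lex game and some applications. \emph{J. Symbolic Comput.} 41, 663--681.

T. Fleiner, W. Hochst\"attler, M. Laurent, and M. Loebl (1999), Cycle bases for lattices of binary matroids with no Fano dual minor and their one-element extensions. \emph{J. Combin. Theory Ser. B} 77, 25--38.

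L.~A. Goddyn (1993), Cones, lattices and Hilbert bases of circuits and perfect matchings. In \emph{Graph Structure Theory}, Contemp. Math. 147, Amer. Math. Soc., 419--439.

G. Higman (1940), The units of group-rings. \emph{Proc. London Math. Soc.} (2) 46, 231--248.

W. Hochst\"attler and M. Loebl (1999), Bases of cocycle lattices and submatrices of a Hadamard matrix. In \emph{Contemporary Trends in Discrete Mathematics}, DIMACS Ser. 49, Amer. Math. Soc., 159--168.

F. Jaeger (1979), Flows and generalized coloring theorems in graphs. \emph{J. Combin. Theory Ser. B} 26, 205--216.

R. Kannan and A. Bachem (1979), Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix. \emph{SIAM J. Comput.} 8, 499--507.

L. Lov\'asz and \'A. Seress (1993), The cocycle lattice of binary matroids. \emph{European J. Combin.} 14, 241--250.

L. Lov\'asz and \'A. Seress (1995), The cocycle lattice of binary matroids, II. \emph{Linear Algebra Appl.} 226--228, 553--565.

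H.~H. Nguyen and E. Paquette (2020), Surjectivity of near-square random matrices. \emph{Combin. Probab. Comput.} 29, 267--292.

A.~M. Odlyzko (1988), On subspaces spanned by random selections of $\pm1$ vectors. \emph{J. Combin. Theory Ser. A} 47, 124--133.

R.~A. Parker (1984), The computer calculation of modular characters (the Meat-Axe). In \emph{Computational Group Theory}, Academic Press, 267--274.

H.~N. Ward (1990), Weight polarization and divisibility. \emph{Discrete Math.} 83, 315--326.

\endgroup

\end{document}
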